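\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Listing 4-Cycles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short, self-contained proof that the $t$ cycles of length $4$ in a graph can be listed in $O(\min(n^2,m^{4/3})+t)$ time. The bound is due to Jin and Xu and, up to logarithmic factors, to Abboud, Khoury, Leibowitz, and Safier. The algorithm is the classical scan of $2$-paths in order of degree. We show that it visits at most $4m^{4/3}+t$ paths, by applying the inequality $xy\le\binom x2+y^2$ twice. No dense subgraph is extracted and no supersaturation theorem is needed.
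\end{abstract}

\section{Introduction}

The $4$-cycle is one of the basic test cases for subgraph-finding algorithms. Whether a graph contains one can be \emph{decided} in $O(n^2)$ time \cite{RL85} and in $O(m^{4/3})$ time \cite{AYZ97}.\footnote{Graphs are simple and undirected, have $n$ nodes and $m\ge1$ edges, and are given by adjacency lists on a word RAM. Isolated nodes are discarded when the input is read, so $n\le 2m$.}

The \emph{listing} problem asks for all $t$ of the $4$-cycles. Abboud, Khoury, Leibowitz, and Safier \cite{AKLS23} solved it in $O(\min(n^2+t,(m^{4/3}+t)\log^2 n))$ time. Independently, Jin and Xu \cite{JX23} obtained this bound without the logarithms. We give a new proof of the stronger form.

\begin{theorem}\label{thm:main}
A deterministic algorithm lists each $4$-cycle of a graph exactly once in $O(\min(n^2,m^{4/3})+t)$ time, using $O(m)$ working space.
\end{theorem}

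The algorithm goes back to Chiba and Nishizeki \cite{CN85}, and we use it in essentially the form given by Burkhardt and Harris \cite{BH23}. Our contribution is its analysis, which amounts to a direct proof that every graph satisfies
\[
\sum_{\{u,v\}\in E}\min(\deg(u),\deg(v))\;\le\;4m^{4/3}+t .
\]

\paragraph{Earlier proofs.} Previous arguments go through \emph{supersaturation}: a sufficiently dense graph has many $4$-cycles. The proof in \cite{AKLS23} treats four types of cycles and applies supersaturation to a subgraph found by random partitioning and degree bucketing. According to \cite{AKLS23}, Jin and Xu use the same supersaturation bound. Nakos, Ngo, and Panayi \cite{NNP26} obtain $O((m^{4/3}+t)\log n)$ from an unbalanced version of it and a matrix norm introduced by Dahlgaard, Knudsen, and St\"ockel \cite{DKS17}. The recent preprint \cite{Even26} gives listing bounds without logarithms for all even cycles.

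The shortest earlier route that we know has four steps.\footnote{We believe this route to be essentially that of \cite{JX23}. We have not examined the full proofs in \cite{JX23} or \cite{Even26}, so our comparison is with the argument as sketched here.} (i) Bound the running time by $O(mk+t)$, where $k$ is the degeneracy \cite{CN85}. (ii) Pass to a subgraph of minimum degree $k$, which has at most $2m/k$ nodes. (iii) Prove by convexity that this subgraph has $\Omega(k^4)$ $4$-cycles when $k/m^{1/3}$ is large. (iv) Compare $mk$ with $m^{4/3}$ or with $t$, according to the size of $k$.

We replace all four steps by one chain of inequalities in the input graph. All that it uses about $t$ is the formula that expresses the correctness of the algorithm. Its one tool, Lemma~\ref{lem:xy}, is a linearized form of the convexity step in the double counting of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST54}. The point is to apply it to each pair of nodes separately, with a parameter proportional to the smaller degree in the pair. This absorbs the irregularity of the degrees, so there is no need to look for a well-behaved subgraph.

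\section{Upper bounds for listing 4-cycles}

Section~\ref{sec:warmup} recalls the algorithm and its standard $O(n^2+t)$ analysis. Section~\ref{sec:idea} explains how to aim for $O(m^{4/3}+t)$, Section~\ref{sec:capped} proves the required inequality, and Section~\ref{sec:listing} concludes.

\subsection{Warm-up: The $O(n^2+t)$ bound}\label{sec:warmup}

Number the nodes $1,\dots,n$, for now arbitrarily. Following \cite{DKS17}, call a $2$-path $(u,v,w)$ \emph{capped} if $v<u$ and $w<u$. For $w<u$, let $c(u,w)$ be the number of capped $2$-paths from $u$ to $w$, that is, the number of common neighbors of $u$ and $w$ that are smaller than $u$. Let $P$ be the total number of capped $2$-paths.

Take a $4$-cycle with largest node $u$, and let $w$ be the node opposite to $u$. The cycle consists of two capped $2$-paths from $u$ to $w$. Conversely, any two such paths form a $4$-cycle in which $u$ is largest and $w$ is opposite to it. Hence, summing over pairs of nodes,
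\begin{equation}\label{eq:count}
P=\sum_{w<u}c(u,w)\qquad\text{and}\qquad t=\sum_{w<u}\binom{c(u,w)}{2}.
\end{equation}

\begin{algorithm}[H]
\caption{Listing $4$-cycles. Each node $w$ has a list $L[w]$, initially empty.}\label{alg}
\begin{algorithmic}[1]
\FOR{$u=1,\dots,n$}
  \FOR{each neighbor $v<u$ of $u$, and each neighbor $w<u$ of $v$}
    \STATE output the cycle $(u,v,w,v')$ for every $v'\in L[w]$
    \STATE append $v$ to $L[w]$
  \ENDFOR
  \STATE empty the lists that were used in this round
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:alg}
Algorithm~\ref{alg} outputs each $4$-cycle exactly once, in $O(m+P+t)$ time and $O(m)$ space.
\end{observation}

\begin{proof}
Round $u$ visits each capped $2$-path starting at $u$ and pairs it with every earlier one that has the same endpoints. By the correspondence above, each $4$-cycle is output once.

Sort the adjacency lists beforehand in $O(m)$ time, by appending each of $u=1,\dots,n$ in turn to new lists of its neighbors. Line~2 then scans only prefixes of lists, so we spend constant time per node, edge, capped $2$-path, and output. A round visits and stores at most $\sum_v\deg(v)=2m$ paths.
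\end{proof}

Every integer $c\ge0$ satisfies $c\le 1+\binom c2$, so \eqref{eq:count} gives
\begin{equation}\label{eq:dense}
P\le\binom n2+t .
\end{equation}

\subsection{Towards the $O(m^{4/3}+t)$ bound}\label{sec:idea}

In a sparse graph the numbering matters. A star has $\binom{n-1}2$ capped $2$-paths if its center is numbered first, and none if it is numbered last. From now on we therefore \emph{number the nodes in order of nondecreasing degree}.

Let $\deg^+(v)$ be the number of neighbors of $v$ that are larger than $v$. A capped $2$-path with center $v$ starts at one of these neighbors and ends at some neighbor of $v$. Thus
\begin{equation}\label{eq:center}
P\le\sum_v\deg(v)\deg^+(v).
\end{equation}
The right-hand side equals $\sum_{\{u,v\}\in E}\min(\deg(u),\deg(v))$, the sum from the introduction.

We can afford $m^{1/3}$ larger neighbors per node. A node with more than that has many \emph{pairs} of larger neighbors, and we charge its excess cost to those pairs. A pair that is charged many times has many common neighbors, so its own $4$-cycles pay for it.

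\subsection{The capped $2$-path theorem}\label{sec:capped}

\begin{theorem}\label{thm:capped}
If the nodes are numbered in order of nondecreasing degree, then
\[
\sum_v\deg(v)\deg^+(v)\le 4m^{4/3}+t .
\]
\end{theorem}

The proof uses the following extension of the inequality $c\le1+\binom c2$ from the warm-up.

\begin{lemma}\label{lem:xy}
For every integer $x\ge0$ and real $y\ge1$, we have $xy\le\binom x2+y^2$.
\end{lemma}

\begin{proof}
If $x\le1$ then $xy\le y^2$. If $x\ge2$ then $xy\le x^2/4+y^2\le\binom x2+y^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capped}]
Let $D=m^{1/3}\ge1$, let $y_v=\deg(v)/D$, and let $H=\{v: y_v\ge1\}$. The weights $y_v$ are nondecreasing in $v$ and sum to $2m/D=2m^{2/3}$. We have
\begin{align}
\sum_v\deg(v)\bigl(\deg^+(v)-D\bigr)
&\le\sum_{v\in H}y_v\binom{\deg^+(v)}{2}\label{eq:a}\\
&\le\sum_{w<u,\ w\in H}y_w\,c(u,w)\label{eq:b}\\
&\le\sum_{w<u}\left(\binom{c(u,w)}{2}+y_w^2\right)\;\le\; t+2m^{4/3}.\label{eq:c}
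\end{align}
For \eqref{eq:a}, a node $v\notin H$ has $\deg^+(v)<D$ and contributes at most $0$. For $v\in H$, apply Lemma~\ref{lem:xy} to $\deg^+(v)$ and $D$, and multiply by $y_v$.

For \eqref{eq:b}, let each $v\in H$ charge $y_v$ to every pair $w<u$ of its larger neighbors. Since $v<w$, we have $y_v\le y_w$ and $w\in H$. Since $v<u$, each pair is charged at most $c(u,w)$ times.

For \eqref{eq:c}, apply Lemma~\ref{lem:xy} to $c(u,w)$ and $y_w$. Then use \eqref{eq:count} and
\[
\sum_{w<u}y_w^2\le\sum_{w<u}y_wy_u\le\frac12\Bigl(\sum_v y_v\Bigr)^2=2m^{4/3}.
\]
Adding $D\sum_v\deg(v)=2m^{4/3}$ to both ends of the chain proves the theorem.
\end{proof}

\subsection{Listing the $4$-cycles}\label{sec:listing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the nodes by degree using counting sort, in $O(m)$ time, and run Algorithm~\ref{alg}. By \eqref{eq:dense}, \eqref{eq:center}, and Theorem~\ref{thm:capped},
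\[
P\le\min\left(\binom n2,\;4m^{4/3}\right)+t .
\]
Observation~\ref{obs:alg} now gives the claimed time and space.
\end{proof}

\end{document}
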